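\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\conv}{\operatorname{conv}}

\title{When Do Limit Orders Neutralize Ambiguity Aversion?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greinecker and Kuzmics showed that an ambiguity-averse trader who uses limit orders acts like a subjective expected utility maximizer, provided that the models of the market have well-behaved densities and that prices are atomless or utility is concave. We find the exact condition. The equivalence holds in all markets, with or without densities, if and only if utility is a concave function of a signed power of the gain. For every other utility function, an arbitrarily small price atom can destroy it. With $n$ models and atoms of size at most $\delta$, the worst-case departure from expected utility is then of exact order $\min\{1,\sqrt{\delta\ln(1+n\delta)}\}$.
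\end{abstract}

\section{Introduction}

We determine exactly when limit orders make an ambiguity-averse trader indistinguishable from a subjective expected utility maximizer, and how large the difference can be when they do not. Our starting point is the main theorem of \citet{GK}, henceforth GK.\footnote{Hypotheses and numbering refer to the arXiv version of August 2022.} Their trader submits a price-contingent order for one asset without knowing the joint distribution of its price and final value. They prove that any order selected by a monotone preference is optimal for some probabilistic belief and the trader's own Bernoulli utility $u$. In particular, the no-trade interval of \citet{DW} is no longer evidence of ambiguity aversion.

The theorem has two hypotheses. The candidate distributions must form a compact family whose densities, relative to a product measure, vary continuously. In addition, prices must be atomless or $u$ must be concave. The second hypothesis leaves out a natural case, since prices are quoted in ticks and estimated utility functions for gains and losses are often S-shaped.

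Call $u$ \emph{power-concave} if
\[
u(w)=\phi\big(\sgn(w)|w|^\gamma\big)\qquad\text{for all }w\in\R
\]
for some $\gamma>0$ and some concave function $\phi$. Concavity is the case $\gamma=1$. The S-shaped value function estimated by \citet{TK} is the case $\gamma=0.88$ with $\phi$ piecewise linear.

Theorem~\ref{main} shows that the second hypothesis of GK becomes necessary and sufficient when ``concave'' is replaced by ``power-concave.'' For power-concave $u$, densities are not needed, and the conclusion also holds for a trader who has no stop orders. For every other $u$, both of these extensions fail, even with atomless prices. With two or more assets, the exact condition is concavity.

Theorem~\ref{rate} covers all remaining utility functions. Define the regret of an order as the least amount by which it falls short of being optimal, over all beliefs. If there are $n$ models and no price has probability above $\delta$, the largest regret of an order that a monotone preference can select is of order
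\[
\min\Big\{1,\sqrt{\delta\ln(1+n\delta)}\Big\}.
\]
This order is attained for every $u$ that is not power-concave, over the whole range of $n\geq2$ and $\delta$, by a maxmin trader in the sense of \citet{GS}. The upper bound extends to infinite families of models, and at $\delta=0$ it gives back the atomless case of GK's theorem.

Like GK, we work with the duality between dominance by lotteries and optimality for a belief. It goes back to \citet{Wald} and \citet{Pearce}, and is applied to ambiguity by \citet{BCMM} and \citet{Kuz}; see also \citet{Raiffa}. The question is then whether a single order can do as well as a lottery over orders. General sufficient conditions of convexity type appear in \citet{Fan}, \citet{Dan} and \citet{CB}. Our sufficiency argument is GK's use of Jensen's inequality after a change of variables. The homogeneity behind that change is familiar from portfolio choice under prospect theory \citep{HZ}. The substance of Theorem~\ref{main} is that no other utility function works.

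Removing randomization with an atomless signal is classical \citep{DWW,MW}. With small atoms, one can use the Shapley--Folkman lemma or independent rounding, as \citet{Rashid} and \citet{AS} do in large games. Here these methods give errors of order $n\delta$ and $\sqrt{\delta\ln n}$. To reach the sharp order we use the discrepancy methods of \citet{Beck}, \citet{Spencer} and \citet{LSV}. Sign matrices also underlie the lower bound of \citet{AS}. Our lower bound has to work for an arbitrary utility function that is not power-concave, and for an order that the trader actually chooses.

Section~\ref{sec:ex} gives an example. Section~\ref{sec:env} sets out the environment and the two theorems. Section~\ref{sec:disc} discusses their scope, and Section~\ref{sec:proofs} contains the remaining proofs.

\section{Motivating Example}\label{sec:ex}

A trader can hold any position in $[-1,1]$ and has utility $u(w)=\sqrt w$ for gains and $u(w)=-\lambda\sqrt{|w|}$ for losses, where $\lambda>0$. There are two models. In both, the price is $0$ with probability $\delta>0$. At this price the asset is worth $1$ in the first model and $-1$ in the second. At any other price $p$ it is worth $p+1$, so the trader buys. No position at price $0$ is dominated, because a change that helps in one model hurts in the other. Since $u$ is not concave and the price has an atom, GK's theorem does not apply.

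Suppose that $\lambda\geq1$. If the first model has probability $\lambda/(1+\lambda)$, every position $a\geq0$ at price $0$ has expected utility zero and no short position does better. The symmetric belief supports every $a\leq0$. So any position can be explained by a belief. The reason is that payoffs are concave in $\sgn(a)\sqrt{|a|}$, though not in $a$.

Now suppose that $\lambda<1$. A maxmin trader abstains at price $0$, since any trade loses money in one model. But under every belief, buying a unit and selling a unit have expected utilities that average to $(1-\lambda)/2>0$. No belief explains abstention, and its regret is $\delta(1-\lambda)/2$.

Spreading the price over many ticks may or may not help. Let there be an even number $m$ of equally likely prices, with a return of $1$ or $-1$ at each. If the only models are ``all returns are $1$'' and ``all returns are $-1$,'' then buying at half of the prices and selling at the others dominates abstention. If all $2^m$ patterns of returns are models, then for every order there is a model in which all of its trades lose. The maxmin trader abstains, with regret $(1-\lambda)/2$ however large $m$ is. Theorem~\ref{rate} describes what happens between these extremes.

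\section{Environment and Main Results}\label{sec:env}

Positions lie in $A=[b,t]$, where $b<0<t$. The Bernoulli utility $u:\R\to\R$ is continuous and strictly increasing, and we normalize $u(0)=0$. We write $p$ for the price, $x$ for the final value, and $z=x-p$ for the return. A \emph{limit order}, or \emph{order}, is a Borel function $l:\R\to A$. It is \emph{ordinary} if it is nonincreasing. Portfolios of plain buy and sell limit orders are ordinary, whereas other schedules require stop orders.

An \emph{environment} is a nonempty compact metrizable space $Y$ of models, together with a distribution $P_y$ of $(p,x)$ for each $y\in Y$. We require that $u(tz)$ and $u(bz)$ be $P_y$-integrable and that
\[
V(l,y)=\int u\big(l(p)z\big)\,\mathrm dP_y
\]
be continuous in $y$ for each order $l$. The distributions need not have densities.

An environment is \emph{regular with price measure $\pi$} if it satisfies GK's assumptions. That is, $\pi$ and $\xi$ are nonzero $\sigma$-finite Borel measures on $\R$, each $P_y$ has a density $h(p,x,y)$ with respect to $\pi\otimes\xi$, the function $h$ is measurable and continuous in $y$, and $(|u(tz)|+|u(bz)|)\,h(p,x,y)$ is bounded by a $\pi\otimes\xi$-integrable function that does not depend on $y$.

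A \emph{lottery} $\mu$ is a finitely supported distribution over orders, and $V(\mu,y)$ is its expected payoff. An order $l$ is \emph{undominated} if there is no order $l'$ with $V(l',y)>V(l,y)$ for all $y$. Its \emph{regret} is
\[
R(l)=\inf_{\beta\in\Delta(Y)}\ \sup_{l'}\int\big(V(l',y)-V(l,y)\big)\,\mathrm d\beta(y).
\]
We say that \emph{equivalence holds} if every undominated order maximizes $\int V(\cdot,y)\,\mathrm d\beta(y)$ for some $\beta\in\Delta(Y)$. When we add ``for ordinary orders,'' all orders in these definitions are required to be ordinary.

\begin{rem}
Equivalence is exactly the conclusion of GK's Theorem~1. An order induces an act $f$ that assigns a distribution of gains to each model. GK consider preferences, on a set containing these acts and their values as constant acts, that rank constant acts by expected utility and strictly prefer an act that is strictly better in every model. An order that is maximal for such a preference is undominated. Conversely, an undominated order $l$ is maximal for the preference represented by $f\mapsto\min_y\big(\int u\,\mathrm df(y)-V(l,y)\big)$, which has both properties.
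\end{rem}

We begin with the usual duality.

\begin{prop}\label{dual}
The infimum defining $R(l)$ is attained, and
\[
R(l)=\sup_\mu\ \min_{y\in Y}\big(V(\mu,y)-V(l,y)\big),
\]
where $\mu$ ranges over lotteries. The same is true for ordinary orders.
\end{prop}

Failures of equivalence all come from a configuration at a single price. An \emph{obstruction of length $k$} consists of returns $z_1,\dots,z_k$, a position $a^*$, and a finitely supported distribution $\zeta$ on $A$ such that
\begin{itemize}
\item[(O1)] for every $a\in A$ there is an $i$ with $u(az_i)\leq u(a^*z_i)$;
\item[(O2)] $\int u(az_i)\,\mathrm d\zeta(a)>u(a^*z_i)$ for every $i$.
\end{itemize}
The next proposition is the key to our first theorem.

\begin{prop}\label{dich}
\textup{(a)} If $u$ is power-concave, then for every lottery $\mu$ there is an order $\bar l$ with $V(\bar l,y)\geq V(\mu,y)$ for all $y$. If $\mu$ uses only ordinary orders, $\bar l$ can be taken to be ordinary.

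\textup{(b)} If $u$ is not power-concave, there is an obstruction of length $2$ with $z_1>0>z_2$.
\end{prop}

The idea behind (b) is a comparison of scales. If there is no obstruction, the utility of a loss is a concave function of the utility of a gain as the position varies. The sizes of the gain and the loss can be chosen independently. So the largest rate at which utility increments grow over gains is at most the smallest rate at which they grow over losses, and some power function lies between the two.

\begin{prop}\label{fail}
Let $\pi$ be a probability measure on $\R$, and suppose that $u$ is not power-concave.
\begin{itemize}
\item[\textup{(a)}] If $\pi$ has an atom, equivalence fails in a regular environment with price measure $\pi$ and two models, in both of which the price has distribution $\pi$.
\item[\textup{(b)}] Equivalence fails in an environment in which the price has distribution $\pi$ in every model.
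\item[\textup{(c)}] Equivalence for ordinary orders fails in a regular environment with price measure $\pi$ and two models.
\end{itemize}
\end{prop}

\begin{thm}\label{main}
For any $u$ and any price measure $\pi$, equivalence holds in every regular environment with price measure $\pi$ if and only if $\pi$ is atomless or $u$ is power-concave. Moreover, the following are equivalent:
\begin{itemize}
\item[\textup{(i)}] $u$ is power-concave.
\item[\textup{(ii)}] Equivalence holds in every environment.
\item[\textup{(iii)}] Equivalence for ordinary orders holds in every environment.
\item[\textup{(iv)}] Equivalence for ordinary orders holds in every regular environment with price measure $\pi$.
\end{itemize}
\end{thm}

\begin{proof}
Let $u$ be power-concave and $l$ undominated. For any lottery $\mu$, the order $\bar l$ of Proposition~\ref{dich}(a) does no better than $l$ in some model, and hence neither does $\mu$. By Proposition~\ref{dual}, $R(l)=0$ and some belief makes $l$ optimal. This gives (ii) and (iii), and (iii) implies (iv). Regularity is unaffected if $\pi$ is replaced by a probability measure with the same null sets. So Proposition~\ref{fail} shows that (ii) and (iv) each imply (i), and proves the ``only if'' part of the first statement. The remaining case, a regular environment with atomless $\pi$, is due to GK and also follows from Remark~\ref{recover} below.
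\end{proof}

We turn to the size of the failure. The \emph{stake} on a Borel set $B$ of prices in model $y$ is
\[
\nu_y(B)=\int 1_B(p)\,|u(tz)-u(bz)|\,\mathrm dP_y .
\]
It bounds the effect of changing an order on $B$. For $\omega>0$ and $\delta\in[0,1]$, an environment has \emph{stakes $(\omega,\delta)$} if $\nu_y(\R)\leq\omega$ and $\nu_y(\{p\})\leq\delta\omega$ for all $y$ and $p$. For example, this holds with $\omega=\max_{|z|\leq Z}|u(tz)-u(bz)|$ if returns are bounded by $Z$ and no price has probability above $\delta$.

For $\epsilon\geq0$, a set $Y_0\subseteq Y$ is an \emph{$\epsilon$-cover} if for each $y\in Y$ there is $y_0\in Y_0$ with $\sup_l|V(l,y)-V(l,y_0)|\leq\epsilon$. Put
\[
\rho(n,\delta)=\sqrt{\delta\ln(1+n\delta)}.
\]

\begin{prop}\label{round}
There is an absolute constant $C$ with the following property. Suppose that the stakes are $(\omega,\delta)$ and that $Y_0$ is a set of $n$ models. For every lottery $\mu$ and every $\eta>0$, there is an order $l'$ with
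\[
|V(l',y)-V(\mu,y)|\leq C\omega\rho(n,\delta)+\eta\qquad\text{for all }y\in Y_0.
\]
\end{prop}

\begin{thm}\label{rate}
\textup{(a)} Let $u$ be arbitrary. If the stakes are $(\omega,\delta)$ and there is an $\epsilon$-cover with $n$ elements, then every undominated order satisfies
\[
R(l)\leq\min\{\omega,\ 2\epsilon+C\omega\rho(n,\delta)\}.
\]

\textup{(b)} Suppose that $u$ is not power-concave. There are constants $c>0$ and $Z$, depending only on $u$, $b$ and $t$, such that the following holds for all $n\geq2$ and $\delta\in(0,1]$. There is a regular environment with $n$ models, returns bounded by $Z$, and no price of probability above $\delta$, in which $\min_yV(\cdot,y)$ has a maximizer and every maximizer satisfies
\[
R(l)\geq c\min\{1,\rho(n,\delta)\}.
\]
\end{thm}

\begin{proof}
Part (b) is proved in Section~\ref{sec:proofs}. In (a), the bound $R(l)\leq\omega$ is immediate. Given $\mu$ and $\eta$, apply Proposition~\ref{round} to the cover. The resulting order $l'$ is within $2\epsilon+C\omega\rho(n,\delta)+\eta$ of $\mu$ in every model. Since $l$ is undominated, $V(l',y)\leq V(l,y)$ for some $y$. Now apply Proposition~\ref{dual} and let $\eta\downarrow0$.
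\end{proof}

A maximizer of $\min_yV(\cdot,y)$ is undominated, and a finite $Y$ is a $0$-cover of itself. So the bounds in (a) and (b) agree up to a factor that does not depend on $n$ or $\delta$.

\begin{rem}\label{recover}
If prices are atomless, stakes are bounded, and finite $\epsilon$-covers exist for all $\epsilon>0$, then (a) with $\delta=0$ gives equivalence for every $u$. A regular environment with atomless $\pi$ meets these conditions. Indeed,
\[
\sup_l|V(l,y)-V(l,y')|\leq\int\big(|u(tz)|+|u(bz)|\big)\,|h(p,x,y)-h(p,x,y')|\,\mathrm d(\pi\otimes\xi).
\]
The right side tends to zero as $y'\to y$ by dominated convergence, so compactness yields finite covers.
\end{rem}

\section{Discussion}\label{sec:disc}

Power-concavity is easy to check. A concave, strictly increasing $\phi$ on $\R$ has finite and positive one-sided derivatives. Hence $u(w)/w^\gamma$ has a finite positive limit as $w\downarrow0$, which identifies $\gamma$. In particular, if $u$ has a finite positive right derivative at zero, it is power-concave only if it is concave. For these utility functions, Theorem~\ref{main} says that GK's second hypothesis cannot be weakened at all.

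The class is larger when the reference point is special. Let $u(w)=w^{\alpha}$ for gains and $u(w)=-\lambda|w|^{\alpha'}$ for losses, with positive parameters. Then $\gamma$ must equal $\alpha$, and $u$ is power-concave exactly when $\alpha=\alpha'$ and $\lambda\geq1$. The median estimates of \citet{TK}, $\alpha=\alpha'=0.88$ and $\lambda=2.25$, satisfy this. The statement concerns their value function only, as our trader does not weight probabilities.

The change of variables is special to a single asset. With $D\geq2$ assets, let $p,x\in\R^D$ and $A=[b,t]^D$, and read $az$ as an inner product. In the integrability conditions use $\max_a|u(az)|$, and in the stakes use $\max_au(az)-\min_au(az)$.

\begin{prop}\label{multi}
With $D\geq2$ assets, Theorems~\ref{main} and~\ref{rate} hold with ``concave'' in place of ``power-concave,'' with \textup{(iii)} and \textup{(iv)} omitted, and with $n\geq3$ in Theorem~\ref{rate}\textup{(b)}.
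\end{prop}

In an appendix, GK treat a risk-neutral trader whose models can specify the value separately at each price, and they construct a rationalizing belief by hand. When prices are integrable, state spaces of this kind are environments in our sense. Theorem~\ref{main} and the proof of Proposition~\ref{fail}(b) show that power-concavity is exactly what equivalence on such spaces requires in general.

Compactness and continuity serve only to make the belief countably additive. Let $Y$ be any nonempty set on which each $V(l,\cdot)$ is bounded. The finitely additive probabilities on $Y$ form a convex set that is compact in the topology generated by integrals of bounded functions. The proof of Proposition~\ref{dual} applies to this set, with an infimum over $y$ in place of the minimum. The implications from (i) to (ii) and (iii), and Theorem~\ref{rate}(a), then hold with finitely additive beliefs.

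Theorem~\ref{rate} says how fine the price grid must be. If $u$ is not power-concave, the worst-case regret is of order $\delta\sqrt n$ as long as $n\leq1/\delta$, and it tends to zero exactly when $\delta\ln n$ does. We do not determine the best constants. Also, the models in our lower bound disagree about the distribution of prices, as GK's setting permits. When that distribution is known, Proposition~\ref{fail}(a) still gives a failure, but we do not claim the same rate.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{dual}]
We use the minimax theorem of \citet{Fan} in the following form. If $X$ is compact, convex and Hausdorff, $X'$ is convex, and $F:X\times X'\to\R$ is affine in each variable and continuous in the first, then $\min_X\sup_{X'}F=\sup_{X'}\min_XF$. Take $X=\Delta(Y)$, let $X'$ be the set of lotteries over the available orders, and put $F(\beta,\mu)=\int(V(\mu,y)-V(l,y))\,\mathrm d\beta(y)$. Both inner optimizations can be restricted to point masses.
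\end{proof}

\begin{proof}[Proof of Proposition~\ref{dich}]
Write $\psi_\gamma(w)=\sgn(w)|w|^\gamma$. This is an increasing bijection of $\R$ with $\psi_\gamma(az)=\psi_\gamma(a)\psi_\gamma(z)$.

(a) Let $u=\phi\circ\psi_\gamma$, and let $\mu$ choose $l_i$ with probability $\mu_i$. Put $\bar l=\psi_\gamma^{-1}\big(\sum_i\mu_i\,\psi_\gamma\circ l_i\big)$. This is an order, and it is nonincreasing if all $l_i$ are. For all $p$ and $z$,
\[
u(\bar l(p)z)=\phi\Big(\sum_i\mu_i\,\psi_\gamma(l_i(p)z)\Big)\geq\sum_i\mu_i\,u(l_i(p)z).
\]

(b) Suppose that there is no such obstruction. We show that $u$ is power-concave.

\emph{Step 1: a slope inequality.} Fix $z_1>0>z_2$. Then (O1) holds for every $a^*$. Define $\Phi$ on an interval by $\Phi(u(az_1))=u(az_2)$ for $a\in A$. If $\Phi$ is not concave, there are $a_-<a^*<a_+$ and $\theta\in(0,1)$ such that $\theta u(a_+z_i)+(1-\theta)u(a_-z_i)$ equals $u(a^*z_i)$ for $i=1$ and exceeds it for $i=2$. A slightly larger $\theta$ then gives (O2). So $\Phi$ is concave, and for all $a_0<a_1<a_2$ in $A$,
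\begin{equation}\label{slope}
\frac{u(a_1z_2)-u(a_0z_2)}{u(a_1z_1)-u(a_0z_1)}\geq\frac{u(a_2z_2)-u(a_1z_2)}{u(a_2z_1)-u(a_1z_1)}.
\end{equation}

\emph{Step 2: the exponent.} For $w\geq0$, put $f(w)=u(w)$ and $g(w)=-u(-w)$. For $w>0$ and $\kappa>1$, let
\[
Q_f(w,\kappa)=\frac{f(\kappa^2w)-f(\kappa w)}{f(\kappa w)-f(w)},
\]
and define $Q_g$ in the same way. Taking $a_i=t\kappa^{i-2}$, $z_1=w/a_0$ and $z_2=-w'/a_0$ in \eqref{slope} gives $0<Q_f(w,\kappa)\leq Q_g(w',\kappa)$ for all $w,w'>0$. Therefore
\[
I_\kappa=\{\gamma\in\R: Q_f(w,\kappa)\leq\kappa^\gamma\leq Q_g(w,\kappa)\text{ for all }w>0\}
\]
is a nonempty compact interval.

We claim that $I_\kappa\subseteq I_{\kappa^2}$. Let $\gamma\in I_\kappa$ and $d_j=f(\kappa^{j+1}w)-f(\kappa^jw)$. Then $d_{j+2}\leq\kappa^{2\gamma}d_j$, so
\[
Q_f(w,\kappa^2)=\frac{d_2+d_3}{d_0+d_1}\leq\kappa^{2\gamma}.
\]
The argument for $g$ is the same with the inequalities reversed. Hence, with $\kappa_j=2^{2^{-j}}$ for $j\geq0$, the intervals $I_{\kappa_j}$ are nested and have a common point $\gamma$. If $\gamma\leq0$, the positive increments $f(2^{-i})-f(2^{-i-1})$ would be nondecreasing in $i$, although they sum to $f(1)$ over $i\geq0$. So $\gamma>0$.

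\emph{Step 3: concavity.} Put $\phi=u\circ\psi_\gamma^{-1}$. On the grid $s_i=\kappa_j^{\gamma i}$, $i\in\mathbb Z$, we have $\phi(s_i)=f(\kappa_j^i)$ and $s_{i+2}-s_{i+1}=\kappa_j^\gamma(s_{i+1}-s_i)$. Since $Q_f(\cdot,\kappa_j)\leq\kappa_j^\gamma$, the slopes of $\phi$ between consecutive grid points are nonincreasing. The grids are nested and their union is dense in $(0,\infty)$. By continuity, $\phi$ is concave on $[0,\infty)$. In the same way $s\mapsto g(s^{1/\gamma})=-\phi(-s)$ is convex on $[0,\infty)$, so $\phi$ is concave on $(-\infty,0]$.

Finally, let $a=\min\{t,-b\}$, and apply \eqref{slope} with $(a_0,a_1,a_2)=(-a,0,a)$ and $z_1=-z_2=w/a$. This gives $f(w)/g(w)\leq g(w)/f(w)$, so $f\leq g$. Thus $\phi(s)/s\leq-\phi(-s)/s$ for $s>0$. The right derivative of $\phi$ at zero is therefore at most its left derivative, and $\phi$ is concave on $\R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fail}]
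Take the obstruction of Proposition~\ref{dich}(b). For use with several assets, we write (a) and (b) for an obstruction of any length $k$. In each case we find an undominated order that a lottery beats in every model. By Proposition~\ref{dual}, its regret is positive.

(a) Let $p_0$ be an atom of $\pi$ and let $Y=\{1,\dots,k\}$. In model $i$, the price has distribution $\pi$, and the value is $p_0+z_i$ if $p=p_0$ and $\lfloor p\rfloor+1$ otherwise. Returns are bounded and values lie in a countable set, so the environment is regular with $\xi$ a counting measure. Let $l(p_0)=a^*$ and $l=t$ elsewhere. Away from $p_0$ no order improves on $l$ in any model, so $l$ is undominated by (O1). By (O2), drawing the position at $p_0$ from $\zeta$ is better in every model.

(b) Let $Y$ be the set of $q\in L^\infty(\pi)^k$ with $q_i\geq0$ and $\sum_iq_i=1$. It is compact and metrizable in the weak* topology. In model $q$, the price has distribution $\pi$ and the return is $z_i$ with conditional probability $q_i(p)$. Then $V(l,q)=\sum_i\int q_i(p)u(l(p)z_i)\,\mathrm d\pi(p)$ is continuous in $q$. Given an order $l'$, let $q(p)$ put all its mass on the first $i$ with $u(l'(p)z_i)\leq u(a^*z_i)$. In this model $l'$ is no better than the constant order $a^*$, which is therefore undominated. A constant order drawn from $\zeta$ is better in every model.

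(c) If $\pi$ has an atom $p_0$, let $p_1=p_2=p_0$ and $J_1=J_2=\{p_0\}$. Otherwise, choose $p_2<p_1$ in the support of $\pi$ and disjoint open intervals $J_i$ around $p_i$. In model $i$, the price has distribution $\pi(\cdot\mid J_i)$ and the value is $p_i+z_i$. This environment is regular. If the intervals are short enough, returns are positive in model 1 and negative in model 2, and by (O2) and continuity a constant order drawn from $\zeta$ beats the constant order $a^*$ in both. An ordinary order that beats $a^*$ in model 1 exceeds $a^*$ somewhere on $J_1$. It then exceeds $a^*$ throughout $J_2$ and is worse in model 2. So $a^*$ is undominated among ordinary orders.
\end{proof}

For a real matrix $M$ with $n$ rows and $m$ columns, let $\disc M=\min\|M\chi\|_\infty$ over $\chi\in\{-1,1\}^m$, and let $M_J$ be the submatrix with columns in $J$. We use three known results.
\begin{itemize}
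\item[(S)] If $m\leq n$ and all entries lie in $[-1,1]$, then $\disc M\leq C_S\sqrt{m\ln(en/m)}$ for an absolute constant $C_S$. This is the theorem of \citet{Spencer}; see \citet{BN} for the matrix form.
\item[(L)] For every $s\in[-1,1]^m$ there is $\chi\in\{-1,1\}^m$ with $\|M(s-\chi)\|_\infty\leq2\max_J\disc M_J$ \citep{LSV}.
\item[(M)] If $F:\{-1,1\}^m\to\R$ changes by at most $1$ when one sign is flipped, then under the uniform distribution each of the events $F-\mathbb EF\geq\tau$ and $F-\mathbb EF\leq-\tau$ has probability at most $e^{-2\tau^2/m}$, for $\tau\geq0$ \citep{McD}.
\end{itemize}
The next lemma is an application of the standard entropy method \citep[see][Chapter~4]{Mat99}. We claim no novelty for it and include a proof for completeness.

\begin{lem}\label{bal}
There is an absolute constant $C_0$ such that $\disc M\leq C_0\rho(n,\delta)$ whenever $M$ has $n$ rows, $|M_{yj}|\leq\delta$ for all $y,j$, and $\sum_j|M_{yj}|\leq1$ for all $y$.
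\end{lem}

\begin{proof}
An extreme point of $\{s\in[-1,1]^m:Ms=0\}$ has at most $n$ coordinates in $(-1,1)$. Round these by (L). Since submatrices inherit the hypotheses, we may assume $m\leq n$ at the cost of a factor $2$. The function $m\mapsto m\ln(en/m)$ increases on $(0,n]$. If $n\delta\leq1$, then (S) gives $\disc M\leq C_S\delta\sqrt n\leq C_S\rho(n,\delta)/\sqrt{\ln2}$.

Suppose that $n\delta>1$, and put $\tau^2=8\ln(4n\delta)>1$. Let $\sigma$ be uniform on $\{-1,1\}^m$, and let $T_y$ be the integer nearest to $(M\sigma)_y/(2\tau\sqrt\delta)$, with a fixed rule for ties. Each row has squared Euclidean norm at most $\delta$. By Hoeffding's inequality, $q_j=\Pr(T_y=j)\leq e^{-(2|j|-1)^2\tau^2/2}$ for $j\neq0$. Using $-q_0\ln q_0\leq1-q_0$ and $-q\ln q\leq\sqrt q$, we see that the entropy of $T_y$ is at most
\[
2\sum_{j\neq0}\sqrt{q_j}\leq4\sum_{j\geq1}e^{-(2j-1)^2\tau^2/4}\leq5e^{-\tau^2/4}.
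\]
So $(T_1,\dots,T_n)$ has entropy at most $H=5ne^{-\tau^2/4}=5/(16n\delta^2)$. It is therefore constant on a set $S$ of sign vectors of probability at least $e^{-H}$.

Let $F$ be the Hamming distance to $S$. Since $F=0$ on $S$, (M) gives $\mathbb EF\leq\sqrt{mH/2}$. Since $-S$ also has probability at least $e^{-H}$, (M) gives $\min_{-S}F\leq\mathbb EF+\sqrt{mH/2}\leq\sqrt{2mH}<1/\delta$. Hence there are $\sigma,\sigma'\in S$ that agree in fewer than $1/\delta$ coordinates. The vector $\chi=(\sigma-\sigma')/2\in\{-1,0,1\}^m$ has fewer than $1/\delta$ zeros and satisfies $\|M\chi\|_\infty\leq\tau\sqrt\delta$. Assign signs to the remaining columns by (S). This yields
\[
\disc M\leq\sqrt{8\delta\ln(4n\delta)}+C_S\sqrt{\delta\ln(en\delta)}.
\]
Both logarithms are at most $2\ln(1+n\delta)$.
\end{proof}

The next proof adapts the binary rounding of \citet{LSV} to many alternatives; compare \citet{DS} and \citet{AkS}.

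\begin{proof}[Proof of Proposition~\ref{round}]
Fix $\delta'>\delta$. Every price has an open neighborhood whose stake is at most $\delta'\omega$ in all models of $Y_0$. The complement of a large compact set has the same property. So there is a finite Borel partition $B_1,\dots,B_J$ of the prices with $\nu_y(B_j)\leq\delta'\omega$ for all $j$ and all $y\in Y_0$. Approximating the probabilities in $\mu$ by dyadic numbers changes its payoffs on $Y_0$ arbitrarily little. We may thus assume that $\mu$ is uniform on a list of orders, with repetitions, whose length is a power of two.

Given a list $l_1,\dots,l_{2^r}$ with $r\geq1$, we halve it as follows. For $y\in Y_0$, $i\leq2^{r-1}$ and $j\leq J$, put
\[
M_{y,(i,j)}=\frac{2^{1-r}}{\omega}\int1_{B_j}(p)\big[u(l_{2i-1}(p)z)-u(l_{2i}(p)z)\big]\,\mathrm dP_y .
\]
The entries are at most $2^{1-r}\delta'$ in absolute value, and the absolute row sums are at most $1$. Choose signs $\chi_{ij}$ by Lemma~\ref{bal}. Define $l_i'$ on $B_j$ to be $l_{2i-1}$ if $\chi_{ij}=1$ and $l_{2i}$ otherwise. Then
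\[
2^{1-r}\sum_{i\leq2^{r-1}}V(l_i',y)-2^{-r}\sum_{i\leq2^r}V(l_i,y)=\frac\omega2(M\chi)_y .
\]
In absolute value this is at most
\[
\frac\omega2C_0\,\rho(n,2^{1-r}\delta')\leq\frac\omega2C_0\,2^{(1-r)/2}\rho(n,\delta').
\]
Repeat until one order is left. The errors sum to at most $2C_0\omega\rho(n,\delta')$. Taking $\delta'$ close to $\delta$ proves the claim with $C=2C_0$.
\end{proof}

For the lower bound, fix an obstruction of length $k$. Write $v(a)=(u(az_1),\dots,u(az_k))$ and $K=v(A)$, a compact subset of $\R^k$. We use the $\epsilon$-net theorem \citep[Theorem~10.2.4]{HW,Mat02}, in the following form.
\begin{itemize}
\item[(N)] For any finitely supported distribution on $\R^N$ and any $\theta\in(0,1/2]$, some subset of the support with at most $C_N N\theta^{-1}\ln(1/\theta)$ points meets every closed half-space of probability at least $\theta$. The constant $C_N$ is absolute.
\end{itemize}

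\begin{lem}\label{gap}
There are $v^*\in\conv K$ and $c_0>0$ with the following property. For all $n\geq k$ and $\delta\in(0,1]$, there are a positive integer $m\leq1/\delta$ and vectors $w_{yj}\in\R^k_+$, for $y\leq n$ and $j\leq m$, each with coordinate sum at most $1$, such that
\begin{equation}\label{gapeq}
\min_{y\leq n}\ \delta\sum_{j=1}^m\langle w_{yj},v_j-v^*\rangle\leq-c_0\min\{1,\rho(n,\delta)\}
\end{equation}
for all $v_1,\dots,v_m\in K$.
\end{lem}

\begin{proof}
\emph{Step 1: the point $v^*$.} Let $v^0=v(a^*)$ and $\Psi(v)=\sum_i\exp(-\tau(v_i-v^0_i))$. By (O2), the minimum of $\Psi$ on $\conv K$ is below $1$ if $\tau$ is large. Let $v^*$ be a minimizer. All its coordinates exceed those of $v^0$, by at least some $\alpha>0$. By (O1), every $v\in K$ has a coordinate with $v_i-v_i^*\leq-\alpha$. Let $q$ be the positive multiple of $-\nabla\Psi(v^*)$ with coordinate sum $1/2$. Then $q_{\min}=\min_iq_i>0$, and the first-order condition gives $\langle q,v-v^*\rangle\leq0$ for all $v\in K$.

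\emph{Step 2: a small family of signs.} Let $1\leq r\leq m$ be integers, and let $s=(v_j-v^*)_{j\leq m}\in\R^{km}$ with all $v_j\in K$. Divide the indices $j$ into $r$ groups, each of size at least $m/(2r)$. For $\sigma$ uniform on $\{-1,1\}^{km}$, the contribution $X$ of a group to $\langle\sigma,s\rangle$ is symmetric, with $\mathbb EX^2\geq\alpha^2m/(2r)$ and $\mathbb EX^4\leq3(\mathbb EX^2)^2$. By the Paley--Zygmund inequality, $X\leq-\frac12\sqrt{\mathbb EX^2}$ with probability at least $3/32>1/11$. The groups are independent, so
\[
\Pr\Big(\langle\sigma,s\rangle\leq-\alpha\sqrt{rm/8}\Big)\geq11^{-r}.
\]
Apply (N) with $N=km$ and $\theta=11^{-r}$. We obtain a constant $\Lambda\geq2$, depending only on $k$, and a set $\Sigma$ of at most $m\Lambda^r$ sign vectors, such that every such $s$ has $\langle\sigma,s\rangle\leq-\alpha\sqrt{rm/8}$ for some $\sigma\in\Sigma$.

\emph{Step 3: the weights.} Note that $\rho(n,\delta)\leq\delta\sqrt n$. If $n<\Lambda$, take $m=1$ and let the $w_{y1}$ run through all $k$ unit vectors. The left side of \eqref{gapeq} is then at most $-\alpha\delta\leq-\alpha\rho(n,\delta)/\sqrt\Lambda$.

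If $n\geq\Lambda$, put
\[
m=\min\{\lfloor1/\delta\rfloor,\lfloor n/\Lambda\rfloor\},\qquad r=\min\{m,\lfloor\log_\Lambda(n/m)\rfloor\}.
\]
Then $1\leq r\leq m$ and $m\Lambda^r\leq n$. List $\Sigma$ as $\sigma_1,\dots,\sigma_n$, with repetitions. Put $w_{yj}=q+q_{\min}\sigma_{yj}$, where $\sigma_{yj}\in\{-1,1\}^k$ is the $j$th block of $\sigma_y$. These vectors are nonnegative and have coordinate sum at most $1$. By Steps 1 and 2, the left side of \eqref{gapeq} is at most $-q_{\min}\alpha\delta\sqrt{rm/8}$.

It remains to bound $\delta^2rm$ from below. If $m=\lfloor n/\Lambda\rfloor$, then $\delta^2rm\geq\delta^2n/(2\Lambda)\geq\rho(n,\delta)^2/(2\Lambda)$. Otherwise $m=\lfloor1/\delta\rfloor\geq1/(2\delta)$. In this case $n/m\geq\max\{\Lambda,n\delta\}$, so $(n/m)^2\geq1+n\delta$ and $\lfloor\log_\Lambda(n/m)\rfloor\geq\frac14\log_\Lambda(1+n\delta)$. Hence $\delta^2rm\geq\min\{1/4,\ \rho(n,\delta)^2/(8\ln\Lambda)\}$.
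\end{proof}

Lemma~\ref{gap} separates the worst-case payoff of a lottery from that of any order. Positive regret requires more: a lottery must beat the chosen order in \emph{every} model. We arrange this by adding prices at which the trader can shift payoff away from any one model and toward all the others.

\begin{proof}[Proof of Theorem~\ref{rate}(b)]
Take the obstruction of Proposition~\ref{dich}(b), and take $v^*$, $m$ and $w_{yj}$ from Lemma~\ref{gap}. Put
\[
G=c_0\min\{1,\rho(n,\delta)\},\qquad \kappa=\min\Big\{\frac18,\ \frac{u(t)}{16\max_{v\in K}\|v\|_\infty}\Big\},
\]
\[
c_y=\kappa\delta\sum_j\langle w_{yj},v^*\rangle,\qquad \theta_y=\frac12-\frac{c_y}{u(t)}.
\]
Since $m\delta\leq1$, we have $|c_y|\leq u(t)/16$ and $\theta_y\in[7/16,9/16]$. Choose $\eta>0$ so small that $n\eta\leq1/8$ and
\[
\varepsilon:=n\eta\max_{a\in[b,t]}|u(-a)|\leq\min\{\kappa G/4,\ u(t)/16\}.
\]

Take distinct prices $p_1,\dots,p_m$ and disjoint blocks $B_0,B_1,\dots,B_n$ of $\lceil1/\delta\rceil$ further prices each. Prices within a block are equally likely. Model $y\in\{1,\dots,n\}$ is as follows.
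\begin{itemize}
\item Each $p_j$ has probability $\kappa\delta$. Given $p_j$, the return is $z_i$ with probability equal to the $i$th coordinate of $w_{yj}$, and is $0$ otherwise.
\item The block $B_y$ has probability $\theta_y$ and return $1$.
\item Each block $B_{y'}$ with $y'\notin\{0,y\}$ has probability $\eta$ and return $-1$.
\item The block $B_0$ has the remaining probability and return $0$.
\end{itemize}
The supports are finite, so the environment is regular. No price has probability above $\delta$, and returns are bounded by $Z=\max\{1,|z_1|,\dots,|z_k|\}$. Writing $\operatorname{av}_B$ for the average over $p\in B$, we have
\[
V(l,y)=\kappa\delta\sum_j\langle w_{yj},v(l(p_j))\rangle+\theta_y\operatorname{av}_{B_y}u(l(p))+\eta\sum_{y'\notin\{0,y\}}\operatorname{av}_{B_{y'}}u(-l(p)).
\]
In absolute value, the first term is at most $u(t)/16$ and the last is at most $\varepsilon$.

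Only finitely many prices matter, so $\min_yV(\cdot,y)$ attains a maximum $W$. By \eqref{gapeq} and the identity $c_y+\theta_yu(t)=u(t)/2$,
\[
W\leq u(t)/2-\kappa G+\varepsilon .
\]
The order that holds $t$ on all blocks and $0$ elsewhere shows that $W\geq3u(t)/8$.

Let $l$ be any maximizer. We claim that $V(l,y)=W$ for every $y$. If $l=b$ throughout $B_y$, then $V(l,y)\leq u(t)/8<W$, which is impossible. So $l(p)>b$ for some $p\in B_y$. Lowering $l(p)$ strictly raises the payoff in every model other than $y$. If $V(l,y)>W$, a small enough reduction would thus put all payoffs above $W$. This proves the claim.

Write $v^*$ as a finite convex combination of points $v(a)$. Let $\mu$ draw $a$ with these weights, hold $a$ at every $p_j$, and hold $t$ on all blocks. Then $V(\mu,y)\geq u(t)/2-\varepsilon$ for all $y$. By Proposition~\ref{dual},
\[
R(l)\geq\kappa G-2\varepsilon\geq\tfrac12\kappa c_0\min\{1,\rho(n,\delta)\}.\qedhere
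\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{multi}]
If $u$ is concave, Proposition~\ref{dich}(a) holds with $\bar l=\sum_i\mu_il_i$. The proofs of Propositions~\ref{dual} and~\ref{round}, Theorem~\ref{rate}(a) and Remark~\ref{recover} do not depend on the number of assets.

Suppose that $u$ is not concave. By continuity there are $w\neq0$ and $w'>0$ with $u(w+w')+u(w-w')>2u(w)$. Let $e_1,e_2$ be the first two unit vectors, put $s=\frac12\min\{t,-b\}$, and define
\[
a^*=se_1,\qquad z_1=\frac{we_1+w'e_2}s,\qquad z_2=\frac{we_1-w'e_2}s,\qquad z_3=-\frac{we_1}s .
\]
Since $z_1+z_2+2z_3=0$, (O1) holds. Let $\zeta$ choose $s'e_1+se_2$ and $s'e_1-se_2$ with equal probability. For $s'=s$, it is strictly better than $a^*$ at $z_1$ and $z_2$ and equally good at $z_3$. Moving $s'$ slightly in the direction of $-\sgn w$ gives (O2). We thus have an obstruction of length $3$.

The proofs of Proposition~\ref{fail}(a) and (b), Lemma~\ref{gap} and Theorem~\ref{rate}(b) now apply with $k=3$. In the first of these, define the value $\lfloor p\rfloor+1$ and the position $t$ coordinatewise. In the last, use the returns $e_1$ and $-e_1$ on the blocks, where only the first coordinate of the position then matters.
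\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Akbas and Sra(2026)]{AkS} E.~Akbas and S.~Sra. Boolean small-ball inequalities for discrepancy theory. arXiv:2609.20785, 2026.

\bibitem[Azrieli and Shmaya(2013)]{AS} Y.~Azrieli and E.~Shmaya. Lipschitz games. \emph{Mathematics of Operations Research} 38, 2013.

\bibitem[Bansal and Nikolov(2026)]{BN} N.~Bansal and A.~Nikolov. Discrepancy theory: An algorithmic and geometric perspective. arXiv:2608.00140, 2026.

\bibitem[Battigalli et~al.(2016)]{BCMM} P.~Battigalli, S.~Cerreia-Vioglio, F.~Maccheroni, and M.~Marinacci. A note on comparative ambiguity aversion and justifiability. \emph{Econometrica} 84, 2016.

\bibitem[Beck(1981)]{Beck} J.~Beck. Roth's estimate of the discrepancy of integer sequences is nearly sharp. \emph{Combinatorica} 1, 1981.

\bibitem[Cheng and B\"orgers(2023)]{CB} X.~Cheng and T.~B\"orgers. Dominance and optimality. Working paper, 2023.

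\bibitem[Dani\"els(2008)]{Dan} T.~Dani\"els. Pure strategy dominance with quasiconcave utility functions. \emph{Economics Bulletin} 3(54), 2008.

\bibitem[Doerr and Srivastav(2003)]{DS} B.~Doerr and A.~Srivastav. Multicolour discrepancies. \emph{Combinatorics, Probability and Computing} 12, 2003.

\bibitem[Dow and Werlang(1992)]{DW} J.~Dow and S.~R.~C. Werlang. Uncertainty aversion, risk aversion, and the optimal choice of portfolio. \emph{Econometrica} 60, 1992.

\bibitem[Dvoretzky et~al.(1951)]{DWW} A.~Dvoretzky, A.~Wald, and J.~Wolfowitz. Elimination of randomization in certain statistical decision procedures and zero-sum two-person games. \emph{Annals of Mathematical Statistics} 22, 1951.

\bibitem[Fan(1953)]{Fan} K.~Fan. Minimax theorems. \emph{Proceedings of the National Academy of Sciences} 39, 1953.

\bibitem[Gilboa and Schmeidler(1989)]{GS} I.~Gilboa and D.~Schmeidler. Maxmin expected utility with non-unique prior. \emph{Journal of Mathematical Economics} 18, 1989.

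\bibitem[Greinecker and Kuzmics(2022)]{GK} M.~Greinecker and C.~Kuzmics. Limit orders and Knightian uncertainty. arXiv:2208.10804, 2022. Published in \emph{International Economic Review}, 2025, doi:10.1111/iere.70015.

\bibitem[Haussler and Welzl(1987)]{HW} D.~Haussler and E.~Welzl. $\varepsilon$-nets and simplex range queries. \emph{Discrete and Computational Geometry} 2, 1987.

\bibitem[He and Zhou(2011)]{HZ} X.~D. He and X.~Y. Zhou. Portfolio choice under cumulative prospect theory: An analytical treatment. \emph{Management Science} 57, 2011.

\bibitem[Kuzmics(2017)]{Kuz} C.~Kuzmics. Abraham Wald's complete class theorem and Knightian uncertainty. \emph{Games and Economic Behavior} 104, 2017.

\bibitem[Lov\'asz et~al.(1986)]{LSV} L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi. Discrepancy of set-systems and matrices. \emph{European Journal of Combinatorics} 7, 1986.

\bibitem[Matou\v{s}ek(1999)]{Mat99} J.~Matou\v{s}ek. \emph{Geometric Discrepancy}. Springer, 1999.

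\bibitem[Matou\v{s}ek(2002)]{Mat02} J.~Matou\v{s}ek. \emph{Lectures on Discrete Geometry}. Springer, 2002.

\bibitem[McDiarmid(1989)]{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}. Cambridge University Press, 1989.

\bibitem[Milgrom and Weber(1985)]{MW} P.~Milgrom and R.~Weber. Distributional strategies for games with incomplete information. \emph{Mathematics of Operations Research} 10, 1985.

\bibitem[Pearce(1984)]{Pearce} D.~Pearce. Rationalizable strategic behavior and the problem of perfection. \emph{Econometrica} 52, 1984.

\bibitem[Raiffa(1961)]{Raiffa} H.~Raiffa. Risk, ambiguity, and the Savage axioms: Comment. \emph{Quarterly Journal of Economics} 75, 1961.

\bibitem[Rashid(1983)]{Rashid} S.~Rashid. Equilibrium points of non-atomic games: Asymptotic results. \emph{Economics Letters} 12, 1983.

\bibitem[Spencer(1985)]{Spencer} J.~Spencer. Six standard deviations suffice. \emph{Transactions of the American Mathematical Society} 289, 1985.

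\bibitem[Tversky and Kahneman(1992)]{TK} A.~Tversky and D.~Kahneman. Advances in prospect theory: Cumulative representation of uncertainty. \emph{Journal of Risk and Uncertainty} 5, 1992.

\bibitem[Wald(1947)]{Wald} A.~Wald. An essentially complete class of admissible decision functions. \emph{Annals of Mathematical Statistics} 18, 1947.

\end{thebibliography}

\end{document}
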